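# Exact strong-coupling law for BEC-impurity tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity held in a double well inside a one-dimensional Bose-Einstein condensate tunnels more slowly as its coupling $g$ to the phonons grows. Monte Carlo simulations show this as a low-frequency self-trapping peak, but they do not give the law of the slowdown. We derive this law rigorously for the Fröhlich-Bogoliubov model at zero temperature. Asymptotically all spectral weight of the impurity position lies at the frequency $\exp[-gS+o(g)]$, where $gS$ is the WKB action of a particle with the Landau-Pekar mass. The bounds are uniform in the volume and in the ultraviolet cutoff. The two-level approximation, whose exponent is quadratic in $g$, therefore fails at strong coupling. We also show that the impurity is not localized at any finite coupling, and for a finite cutoff we find the position and weight of a high-frequency peak.

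## I. INTRODUCTION

A particle coupled to phonons carries a deformation cloud that increases its mass [1], and impurities in Bose-Einstein condensates (BECs) provide a tunable version of this polaron problem [2]. Popova, Tiunova and Rubtsov [3] placed such an impurity in a double well and computed its spectral density by quantum Monte Carlo and analytic continuation. They found an upper peak that loses weight as the coupling grows, and a lower peak that moves toward zero frequency and signals self-trapping. They assigned a mass to each peak and left its relation to the mass of the free polaron open.

Existing theory offers two incompatible predictions for the lower peak. Keeping one state per well leads to a spin-boson model [4,5], in which tunneling is suppressed by a Franck-Condon factor $e^{-\mathrm{const}\cdot g^2}$. If instead the cloud follows the particle, the mass grows as $g^2$ and the exponent is linear in $g$. Sethna [6] identified both regimes in an instanton analysis of defects coupled linearly to phonons, and the second is the heuristic precursor of our result.

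Rigorous tunneling exponents are known for semiclassical Schrödinger operators [7], and there are tunneling estimates for some field models [8]. They do not apply here. The barrier is of order one, whereas the zero-point energy of the impurity in its own cloud diverges with $g$. The coupling is nonlinear in the position, and the bath is gapless. Strong-coupling results for polarons with regular interactions [9,10] concern the translation-invariant problem and do not reach exponentially small scales.

Here we obtain matching upper and lower bounds on the tunneling exponent, with no two-level or semiclassical approximation. The upper bound on the frequency is an Agmon estimate [11] for a collective coordinate of the phonon field. The lower bound comes from inserting a kink into typical imaginary-time trajectories. It combines a slow shift, as in Mermin-Wagner arguments [12], with a reflection, and its cost is controlled by sum rules of the kind used for infrared bounds [13].

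Section II introduces the model, its path integral and two preliminary estimates. Section III states and proves the results, and Sec. IV summarizes them.

## II. MODEL AND METHOD

### A. Fröhlich-Bogoliubov model

We study the Hamiltonian of Ref. [3], with $\hbar=1$ and wells at $x=\pm1$:

$$
H=\frac{\hat p^2}{2m}+U(x)+\sum_k\omega_k\hat b_k^\dagger \hat b_k+g\sqrt{\Delta k}\sum_k v_k\big(e^{ikx}\hat b_k+\text{h.c.}\big), \tag{1}
$$

$$
U=\frac\kappa4(x^2-1)^2,\qquad v_k=\Big[\frac{\xi^2k^2}{2+\xi^2k^2}\Big]^{1/4},\qquad \omega_k=c|k|\sqrt{1+\xi^2k^2/2}.
$$

Here $c$ is the sound speed and $\xi$ the healing length. The coupling is $g=|a_{IB}|\sqrt{n_0}/(\sqrt{2\pi}M)$, where $a_{IB}$ is the scattering length, $n_0$ the density and $M$ the reduced mass. The momenta are the multiples of $\Delta k=2\pi/\ell$ with $0<|k|\le k_{\max}$.

We fix $m,\kappa,c,\xi$ and a number $k_*>0$. We allow any finite $k_{\max}\ge k_*$ and $\ell\ge\ell_0$, where $\ell_0$ depends only on the fixed parameters. Constants $C$ are independent of $g$, $\ell$ and $k_{\max}$ unless stated otherwise.

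Introduce real standing-wave coordinates $q=(q_j)$, two for each $k>0$. Up to a constant, $H=H_0+U$ with

$$
H_0=-\frac{\partial_x^2}{2m}+\frac12\sum_j\omega_j\big(-\partial_j^2+z_j^2-1\big),\qquad z=q-g\,u(x), \tag{2}
$$

where $u(x)=(u_k\cos kx,\,u_k\sin kx)_{k>0}$ and $u_k^2=4\Delta k\,v_k^2/\omega_k^2$. From now on sums over $k$ run over $k>0$. Up to constant factors,

$$
u_k^2\asymp\frac{\Delta k}{k(1+k)^3},\qquad \omega_k\asymp k(1+k). \tag{3}
$$

Since $k\ge\Delta k$, each sum below is bounded by a constant times the corresponding integral. The Landau-Pekar mass of the cloud [1,9] is $\mu g^2$, where

$$
\mu=\sum_k\frac{k^2u_k^2}{\omega_k},\qquad 1/C\le\mu\le C .
$$

The operator $H_0$ commutes with translations, which shift $x$ by $s$ and rotate the $k$th pair by the angle $ks$. The operator $H$ commutes with parity, which reverses $x$ and the sine components. It has a unique, positive, even ground state $\Psi$ with energy $E$. We write $\langle\cdot\rangle$ for ground-state averages and $E_0=\inf\operatorname{spec}H_0$, so that $0\le E_0\le E$.

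The object of interest is the spectral measure $\nu$ of $x\Psi$ for $H-E$:

$$
\langle x_0x_\tau\rangle=\int_0^\infty e^{-\omega\tau}\,\nu(d\omega).
$$

At zero temperature the density of states of Ref. [3] is given by $\rho(\omega)d\omega=2\pi\nu(d\omega)$.

For a vector $v$ put $|v|^2=\sum_j v_j^2$ and $|v|_\pm^2=\sum_j\omega_j^{\pm1}v_j^2$. For a real function $f(x,q)$, integration by parts gives

$$
D(f):=\langle f\Psi,(H-E)f\Psi\rangle=\langle\Gamma(f)\rangle,\qquad \Gamma(f)=\frac{(\partial_xf)^2}{2m}+\frac12|\nabla_qf|_+^2 . \tag{4}
$$

We also need the following inequality between quadratic forms, in which $v$ may depend on $x$ provided its norms do not:

$$
(v\cdot z)^2\le 2|v|_-^2H_0+|v|^2 . \tag{5}
$$

To prove it, let $B_j=(z_j+\partial_j)/\sqrt2$ and $B=\sum_jv_jB_j$. Then $(v\cdot z)^2\le2B^\dagger B+|v|^2$, and $B^\dagger B\le|v|_-^2\sum_j\omega_jB_j^\dagger B_j\le|v|_-^2H_0$.

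### B. Retarded action

The ground state defines a stationary Markov process $(x_t,q_t)$ in imaginary time, with law $\mathbb P$ [14]. By the spectral theorem,

$$
\big\langle[f(x_t,q_t)-f(x_0,q_0)]^2\big\rangle\le2|t|D(f). \tag{6}
$$

The law $\mathbb P$ is the limit of Feynman-Kac measures on $[-\beta,\beta]$, with the phonon vacuum and an even impurity wave function at the ends. Integrating out the phonons gives the weight $e^{-\mathcal A}$ for the impurity path, where

$$
\mathcal A=\int\Big(\frac m2\dot x^2+U\Big)dt+\mathcal A_R,
$$

$$
\mathcal A_R=\frac{g^2}4\iint ds\,dt\sum_ku_k^2\omega_k^2e^{-\omega_k|t-s|}\big[1-\cos k(x_t-x_s)\big]. \tag{7}
$$

Given the whole path $x$, the field is Gaussian:

$$
q_t=\zeta_t+g\bar u_t[x],\qquad \bar u_{t,j}[x]=\int\frac{\omega_j}2e^{-\omega_j|t-s|}u_j(x_s)\,ds . \tag{8}
$$

The noise $\zeta$ is independent of $x$, and the components of $\zeta_t$ are independent, centered and of variance $1/2$.

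Changes of variables are made at finite $\beta$. For given $\ell$ and $k_{\max}$ the kernel in (7) is bounded and decays exponentially, so the action differences used below converge uniformly in the path as $\beta\to\infty$.

The memory of the bath is measured by

$$
K(t)=\Big[\sum_k(1+k)^{1/2}k^2u_k^2\omega_k^2e^{-2\omega_kt}\Big]^{1/2}\le C\min(t^{-7/8},t^{-2}), \tag{9}
$$

where the bound follows from (3). We write $O_P$ and $o_P$ for bounds in probability along an arbitrary sequence of admissible $(g,\ell,k_{\max})$ with $g\to\infty$.

### C. Collective coordinate

Let $R\ge\max(5,1/k_*)$ be a constant, to be fixed in Sec. III A. Let $\Pi$ project on the modes with $1/(2R)\le k\le1/R$, and take $\ell_0=8\pi R$. Define

$$
e(x)=\frac{\Pi u'(x)}{|\Pi u'|^2},\qquad n=e(0),\qquad \sigma(x)=n\cdot u(x).
$$

Then $e\cdot u=0$ and $e'\cdot u=-1$. By (3), $|n|_+^2\le CR$ with $C$ independent of $R$. The derivative $\sigma'$ is a weighted mean of $\cos kx$ over the band. Hence $|\sigma'|,|\sigma''|\le1$ everywhere, and $\sigma'\ge1/2$ on $[-R,R]$.

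We split $\sigma(x)$ into a slow and a fast part:

$$
\sigma(x)=a-b,\qquad a=n\cdot q/g,\qquad b=n\cdot z/g .
$$

Define $Y(q)\in[-R,R]$ by $\sigma(Y)=a$ when $|a|\le\sigma(R)$, and by $Y=R\operatorname{sgn}a$ otherwise. This is an estimate of the position that uses only the field. It satisfies

$$
|\nabla_qY|_+\le2|n|_+/g,\qquad |Y-x|\le2|b|\quad\text{if }|x|\le R. \tag{10}
$$

**Lemma 1.** For large $g$,

$$
E\le Cg^{4/3},\qquad \langle U\rangle\le E-E_0\le Cg^{-1/3},\qquad \langle x^4\,1_{|x|\ge5}\rangle\le Cg^{-2/3}.
$$

In particular $\langle x^4\rangle\le C$ and $\langle(|x|-1)^2\rangle\to0$.

*Proof.* Take a Gaussian packet of width $s\le1$ at $x=1$, times the coherent state centered at the mean of $gu(x)$. Its energy is at most

$$
Cs^{-2}+Cg^2\sum_k\omega_ku_k^2\min(1,k^2s^2)\le C(s^{-2}+g^2s).
$$

The choice $s=g^{-2/3}$ gives the first bound.

For the second, let $\operatorname{clip}$ denote truncation to $[-1,1]$ and put $Z=x+\operatorname{clip}(e(x)\cdot z/g)$. A translation by $s$ shifts $Z$ by $s$. Where the truncation is inactive, $\partial_xZ=e'\cdot z/g$ and $\nabla_qZ=e/g$. Elsewhere $\Gamma(Z)=1/2m$ and $|e\cdot z|\ge g$. Thus, by (5),

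$$
\Gamma(Z)+(Z-x)^2\le Cg^{-2}\big[1+(e\cdot z)^2+(e'\cdot z)^2\big]\le Cg^{-2}(H_0+1). \tag{11}
$$

Let $\psi$ be normalized, with $H_0$-energy arbitrarily close to $E_0$. Choose a smooth $\chi$ supported in $[-g^{-1/6},g^{-1/6}]$ with $\int\chi^2=1$ and $\int\chi'^2\le Cg^{1/3}$. The states $\psi_s=\chi(Z-s)\psi$ obey $\int\|\psi_s\|^2ds=1$ and

$$
\int\langle\psi_s,H_0\psi_s\rangle ds=\langle\psi,H_0\psi\rangle+\langle\psi,\Gamma(Z)\psi\rangle\int\chi'^2\le\langle\psi,H_0\psi\rangle+Cg^{-1/3}.
$$

Translate $\psi_s$ by $1-s$ and use it as a trial state for $H$. On the support of $\psi_s$ we have $|x-s|\le2$, so $U(x-s+1)\le C[g^{-1/3}+(Z-x)^2]$. Integrating over $s$ and using (11) gives $E\le E_0+Cg^{-1/3}$. Also $\langle U\rangle=E-\langle H_0\rangle\le E-E_0$.

For the third bound, let $f$ be $|Z|-3$ truncated to $[0,1]$. It vanishes for $|x|\le2$ and equals one for $|x|\ge5$. For large $g$,

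$$
\tfrac12\langle f^2U\rangle\le\langle f^2(U+E_0-E)\rangle\le D(f)\le\langle\Gamma(Z)\rangle\le Cg^{-2/3}.\qquad\blacksquare
$$

**Lemma 2.** For $g\ge1$ and all $\omega>0$,

$$
\langle(a_t-a_0)^2\rangle\le\frac{C|t|}{g^2},\qquad\langle b^2\rangle\le\frac Cg,\qquad\Big\langle\Big(\omega\int_0^\infty e^{-\omega t}b_{\pm t}\,dt\Big)^2\Big\rangle\le\frac{C\omega}{g^2}.
$$

*Proof.* The first bound is (6) with $D(a)=|n|_+^2/2g^2$. Next let $\partial=\sum_j(n_j/\omega_j)\partial_j$. Since $[\partial,H]=gb$, we have $(H-E)\partial\Psi=-gb\Psi$. Therefore

$$
\int_{-\infty}^\infty\langle b_0b_t\rangle dt=2\langle b\Psi,(H-E)^{-1}b\Psi\rangle=-\frac2g\langle b\Psi,\partial\Psi\rangle=\frac{|n|_-^2}{g^2}.
$$

The correlation function is nonnegative, so Young's inequality gives the third bound. Finally $D(b)\le C$, and the Cauchy-Schwarz inequality gives $\langle b^2\rangle^2\le D(b)\langle b\Psi,(H-E)^{-1}b\Psi\rangle\le C/g^2$. $\blacksquare$

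## III. RESULTS

Define

$$
S=\int_{-1}^1\sqrt{2\mu U(x)}\,dx=\frac23\sqrt{2\kappa\mu}.
$$

**Theorem 1 (self-trapping peak).** Fix $\eta>0$. As $g\to\infty$, the $\nu$-weight of the window

$$
e^{-(S+\eta)g}\le\omega\le e^{-(S-\eta)g}
$$

tends to one, and the weight outside it tends to zero. The convergence is uniform in $\ell\ge\ell_0$ and $k_{\max}\ge k_*$.

By uniformity, the statement holds for every limit of $\nu$ as $\ell,k_{\max}\to\infty$. In that limit

$$
\mu=\frac{2\sqrt2\,\xi}{c^3}\int_0^\infty\frac{dk}{(1+\xi^2k^2/2)^2}=\frac{\pi}{c^3},
$$

and the tunneling frequency obeys

$$
\boxed{\ \ln\omega_{\rm tun}=-\frac{2|a_{IB}|}{3M}\sqrt{\frac{\kappa n_0}{c^3}}\;[1+o(1)].\ } \tag{12}
$$

The leading term does not depend on the bare kinetic mass $m$.

**Theorem 2 (no localization).** For each fixed $g>0$, $\nu([0,\lambda])\to0$ as $\lambda\to0$, uniformly in $\ell$ and $k_{\max}$.

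This is expected for a super-Ohmic bath [4]. We include it because the proof of Theorem 1 yields it for the full continuous model.

**Theorem 3 (upper peak).** Fix $k_{\max}$ and let $\Omega^2=(g^2/m)\sum_k\omega_kk^2u_k^2$. For $0<\eta<1$, as $g\to\infty$ and uniformly in $\ell$,

$$
\nu\big([(1-\eta)\Omega,(1+\eta)\Omega]\big)=\frac{1+o(1)}{2m\Omega}.
$$

This peak asymptotically exhausts the sum rule $\int\omega\,\nu(d\omega)=1/2m$.

Sections III A and III B prove the two halves of Theorem 1. Together with $\langle x^2\rangle\to1$, they give the full statement.

### A. Upper bound on the tunneling frequency

We construct a function close to $x$ for which $D$ is exponentially small. Fix small $\delta,\varepsilon>0$. Constants in this subsection may depend on them.

Let $\Pi_\varepsilon$ project on $\varepsilon\le k\le1/\varepsilon$ and put $\mu_\varepsilon=|\Pi_\varepsilon u'|_-^2$. By (3), $\mu_\varepsilon\to\mu$ uniformly as $\varepsilon\to0$. Define

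$$
w(y)=\frac{\omega^{-1}\Pi_\varepsilon u'(y)}{\mu_\varepsilon},\qquad X(q)=Y+\frac{w(Y)\cdot q}{g}.
$$

The correction to $Y$ is one Newton step, chosen so that the gradient of $X$ carries the correct mass: $|w|_+^2=1/\mu_\varepsilon$.

The product $w(y)\cdot u(x)$ is a weighted mean of $k^{-1}\sin k(x-y)$. With the same weights, $-w'(y)\cdot u(x)$ is the mean of $\cos k(x-y)$. Substituting $q=z+gu(x)$, we find

$$
X=Y+w(Y)\cdot u(x)+w(Y)\cdot z/g,
$$

$$
\nabla_qX=w(Y)/g+\big[1+w'(Y)\cdot u(x)+w'(Y)\cdot z/g\big]\nabla_qY .
$$

Here $|w(Y)\cdot u(x)|\le|x-Y|$ and $0\le1+w'(Y)\cdot u(x)\le\min(2,C|x-Y|)$.

Measure the deviation of the field from its equilibrium shape by

$$
d^2=b^2+g^{-2}\int_{-R}^R\big[(w(y)\cdot z)^2+(w'(y)\cdot z)^2+(w''(y)\cdot z)^2\big]dy .
$$

The one-dimensional Sobolev inequality bounds $|w(Y)\cdot z|/g$ and $|w'(Y)\cdot z|/g$ by $Cd$. With (10) this gives

$$
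\begin{aligned}
&|X-x|\le Cd,\qquad g|\nabla_qX|_+\le\mu_\varepsilon^{-1/2}+Cd&&\text{for }|x|\le R,\\
&g|\nabla_qX|_+\le\mu_\varepsilon^{-1/2}+C_0\sqrt R+Cd&&\text{for all }x,
\end{aligned} \tag{13}
$$

where $C_0$ is independent of $R$, $\delta$ and $\varepsilon$.

By (5), $d^2\le Cg^{-2}(H_0+1)$. Use $H_0\ge\theta H_0+(1-\theta)E_0$ with $\theta=g^{-5/3}$. Lemma 1 then yields

$$
H-E\ge U(x)+C^{-1}g^{1/3}d^2-Cg^{-1/3}. \tag{14}
$$

The large zero-point energy has canceled, although we never computed it.

Let $\varphi=g\Phi(X)$, where

$$
\Phi(y)=\int_{|y|}^{1-\delta}\sqrt{2(1-\delta)\mu_\varepsilon U(s)}\,ds\quad\text{for }|y|<1-\delta,
$$

and $\Phi=0$ otherwise. On the set $\mathcal O=\{|X|<1-\delta\}$,

$$
\Gamma(\varphi)=(1-\delta)\mu_\varepsilon U(X)\,g^2|\nabla_qX|_+^2 .
$$

We compare this with $U(x)$ in two cases.

* If $|x|\le R$, then (13) gives $U(x)-\Gamma(\varphi)\ge\delta\,U(1-\delta)-C(d+d^2)$.
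* If $|x|>R$, then (13) gives $\Gamma(\varphi)\le C_1R+Cd^2$, with $C_1$ independent of $R$, $\delta$ and $\varepsilon$. We now fix $R$ so large that $U(R)\ge C_1R+1$.

Let $W$ be the right side of (14) minus $\Gamma(\varphi)$. For large $g$, both cases give $W\ge(1+d^2)/C$ on $\mathcal O$. Outside $\mathcal O$ we have $\varphi=0$ and $W\ge-Cg^{-1/3}$. Equations (4) and (14), applied to $e^\varphi$, give $\langle We^{2\varphi}\rangle\le0$. Hence

$$
\langle 1_{\mathcal O}(1+d^2)e^{2\varphi}\rangle\le C .
$$

Take $f=\operatorname{clip}(X/\delta)$. Since $\Gamma(X)\le C(1+d^2)$ by (13),

$$
D(f)\le C\langle(1+d^2)1_{|X|<\delta}\rangle\le Ce^{-2g\Phi(\delta)} .
$$

Choose $\delta$ and $\varepsilon$ so that $2\Phi(\delta)\ge S-\eta/2$. By Markov's inequality, the spectral weight of $f\Psi$ above $e^{-(S-\eta)g}$ is at most $Ce^{-\eta g/2}$.

Finally, $\langle d^2\rangle\le Cg^{-2/3}$, so $X-x\to0$ and $|x|\to1$ in probability. Since $\langle x^4\rangle$ is bounded, $\|(f-x)\Psi\|\to0$. The $\nu$-weight above $e^{-(S-\eta)g}$ therefore tends to zero. $\blacksquare$

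### B. Lower bound on the tunneling frequency

**Kink insertion.** The infimum of $\int[\gamma'^2/2+U(1-\gamma)]ds$ over smooth, compactly supported $\gamma$ with $\gamma(0)=1$ equals $2\int_0^1\sqrt{2U}$. We can thus fix $\gamma$ so that $h_t=\gamma(t/(g\sqrt\mu))$ satisfies

$$
\int\Big[\frac{\mu g^2}2\dot h^2+U(1-h)\Big]dt\le(S+\eta/4)\,g . \tag{15}
$$

The support of $h$ lies in $[-Cg,Cg]$.

For a number $\alpha$, define $\tilde x=\Theta_\alpha x$ in two steps:

$$
y=x-\alpha h,\qquad
\tilde x_t=\begin{cases}y_t,&t\le0,\\-y_t+2y_0(1-gt)_+,&t>0.\end{cases}
$$

The first step takes a path in the right well to the top of the barrier and back. The second reflects the future, with a short bridge that keeps the path continuous.

The first step is a Cameron-Martin shift. The second is an involution. It sends a Brownian bridge from $y_0$ to $y_{1/g}$ into a Brownian bridge from $y_0$ to $-y_{1/g}$, and it reflects the later path. The ratio of the two free propagators is $\exp(-2mg\,y_0y_{1/g})$. For any set $\mathcal B$ of paths we therefore have

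$$
\mathbb P(\Theta_\alpha\mathcal B)\ge\langle1_{\mathcal B}\,e^{-\Lambda_\alpha}\rangle,\qquad\Lambda_\alpha=\mathcal A[\tilde x]-\mathcal A[x], \tag{16}
$$

where the kinetic part of $\mathcal A[\tilde x]-\mathcal A[y]$ is $2mg\,y_0y_{1/g}$. This is an equality at finite $\beta$, and the inequality passes to the limit by Fatou's lemma.

Write $Y=Y(q_0)$ and let $\mathcal G=\{0<a_0<\sigma(R)\}$. By Lemmas 1 and 2, the union of $\mathcal G$ and its parity image has probability tending to one. On $\mathcal G$, $Y\to1$ in probability.

**Lemma 3.** Let $\alpha$ be the multiple of $1/g$ nearest to $Y$. On $\mathcal G$,

$$
\Lambda_\alpha\le(S+\eta/4)\,g+o_P(g).
$$

*Proof.* We work on $\mathcal G$ throughout. Put

$$
r_t=\sigma(x_t)-\sigma(Y)=a_t-a_0-b_t .
$$

Then $|x_t-Y|\le2|r_t|+2|x_t|1_{|x_t|>R}$. Lemmas 1 and 2 give

$$
\langle1_{\mathcal G}|x_t-Y|^{5/4}\rangle\le Cg^{-5/8}(1+|t|/g)^{5/8}. \tag{17}
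$$

In particular $x_t\to1$ in probability, uniformly for $|t|\le Cg$.

*Cost of the shift.* At every path, the second derivative of $\mathcal A_R$ in the direction $h$ is at most

$$
\frac{g^2}4\sum_kk^2u_k^2\omega_k^2\iint e^{-\omega_k|t-s|}(h_t-h_s)^2ds\,dt\le\mu g^2\int\dot h^2 .
$$

We used $\int(h_{t+s}-h_t)^2dt\le s^2\int\dot h^2$ and $\int s^2e^{-\omega|s|}ds=4/\omega^3$. Let $\mathcal L=\partial_h\mathcal A[x]$ be the first derivative of the full action. Taylor's formula gives

$$
\mathcal A[y]-\mathcal A[x]\le-\alpha\mathcal L+\frac{\alpha^2}2(m+\mu g^2)\int\dot h^2+\int\big[U(x-\alpha h)-U(x)+\alpha hU'(x)\big]dt .
$$

Integration by parts in the path integral yields

$$
\langle\mathcal L^2\rangle=\langle\partial_h\mathcal L\rangle\le(m+\mu g^2)\int\dot h^2+\langle U''\rangle\int h^2\le Cg ,
$$

so $\mathcal L=O_P(g^{1/2})$.

The last integrand in the Taylor bound is a quadratic polynomial in $x_t$, and it equals $U(1-h_t)$ at $x_t=\alpha=1$. By (17) and the bound on $\langle x^4\rangle$, its integral is $\int U(1-h)\,dt+o_P(g)$. With (15), the shift costs at most $(S+\eta/4)g+o_P(g)$.

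*Cost of the bridge.* Both $y_0$ and $y_{1/g}$ tend to zero in probability, so the kinetic cost is $o_P(g)$. Since $U$ is even, the potential changes only on $[0,1/g]$, at a cost $O_P(1/g)$.

Let $\hat y_t=y_t$ for $t\le0$ and $\hat y_t=-y_t$ for $t>0$. The paths $\tilde x$ and $\hat y$ differ by at most $2|y_0|$, on an interval of length $1/g$. Hence

$$
|\mathcal A_R[\tilde x]-\mathcal A_R[\hat y]|\le Cg\sum_k\omega_ku_k^2\min(1,k|y_0|)\le Cg|y_0|^{1/2}=o_P(g).
$$

*Cost of the reflection.* Only pairs of times on opposite sides of zero contribute, and (7) gives

$$
\mathcal A_R[\hat y]-\mathcal A_R[y]=g^2\sum_ku_k^2\,T_k^-T_k^+,\qquad T_k^\pm=\omega_k\int_0^\infty e^{-\omega_kt}\sin(ky_{\pm t})\,dt . \tag{18}
$$

We show that $\|T^\pm\|=O_P(g^{-5/8})$ in the norm $\|T\|^2=\sum_ku_k^2T_k^2$. Three elementary bounds are needed:

* $|y_t-(x_t-Y)|\le1/g+C\min(1,|t|/g)$;
* $|\sin s-s|\le2|s|^{5/4}$ for all real $s$;
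* $|r_t-\sigma'(Y)(x_t-Y)|\le C|x_t-Y|^{5/4}$, since $\sigma'$ and $\sigma''$ are bounded.

Together they give

$$
\Big|\sin(ky_t)-\frac{kr_t}{\sigma'(Y)}\Big|\le Ck(1+k)^{1/4}\varrho_t,\qquad\varrho_t=|x_t-Y|^{5/4}+\frac1g+\min\Big(1,\frac{|t|}g\Big).
$$

By Minkowski's inequality, this remainder contributes at most $C\int_0^\infty K(t)\varrho_{\pm t}dt$ to $\|T^\pm\|$. By (9) and (17), its mean on $\mathcal G$ is at most

$$
Cg^{-5/8}\int_0^\infty K(t)(1+t)^{5/8}dt\le Cg^{-5/8}.
$$

For the main term, $\sigma'(Y)\ge1/2$, and Lemma 2 gives

$$
\Big\langle\Big(\omega\int_0^\infty e^{-\omega t}(a_{\pm t}-a_0-b_{\pm t})\,dt\Big)^2\Big\rangle\le\frac C{g^2\omega}+C\min\Big(\frac\omega{g^2},\frac1g\Big)\le\frac C{g^2\omega}+\frac{C\omega^{1/4}}{g^{5/4}} .
$$

Set $\omega=\omega_k$, multiply by $k^2u_k^2$ and sum over $k$. The result is at most $Cg^{-5/4}$ by (3). Thus $\|T^\pm\|=O_P(g^{-5/8})$, and (18) is $O_P(g^{3/4})$. $\blacksquare$

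**From one kink to the spectrum.** A lower bound on the probability of a kink is not yet enough, because kinks could occur in bound pairs and leave the impurity localized. We exclude this by applying the insertion to a function that predicts the distant future.

Let $\tau=e^{(S+\eta)g}$, and let $f(x,q)$ be the conditional mean of $\operatorname{sgn}x_\tau$ given $(x_0,q_0)=(x,q)$. Equivalently,

$$
f\Psi=e^{-\tau(H-E)}(\operatorname{sgn}x)\Psi .
$$

Then $f$ is odd, $|f|\le1$, and $D(f)\le\sup_\omega\omega e^{-2\omega\tau}\le1/\tau$.

Let $F_t[x]$ be the average of $f(x_t,q_t)$ over the noise $\zeta$ in (8). It is odd under $x\to-x$. By Jensen's inequality and (6), for any $L>0$,

$$
\langle(F_L-F_{-L})^2\rangle\le4L/\tau . \tag{19}
$$

The total variation distance between two Gaussians of covariance $1/2$ is at most the distance between their means. So for two paths $x$ and $x'$ with $x_t=x'_t$,

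$$
|F_t[x]-F_t[x']|\le2g\big|\bar u_t[x]-\bar u_t[x']\big|\le g\int K(|s-t|)\,|x_s-x'_s|\,ds .
$$

Take $L=g^2$. The path $\tilde x$ equals $x$ before time $-Cg$ and equals $-x$ after time $Cg$. At all times, $|\tilde x_s|\le|x_s|+2|x_0|+C$. By (9), uniformly in $|\alpha|\le R+1$,

$$
F_{-L}[\tilde x]=F_{-L}[x]+O_P(g/L),\qquad F_L[\tilde x]=-F_L[x]+O_P(g/L). \tag{20}
$$

Suppose now that $\langle\operatorname{sgn}x_0\operatorname{sgn}x_\tau\rangle\ge2\delta>0$ along some sequence with $g\to\infty$. This correlation equals $\langle F_0\operatorname{sgn}x_0\rangle$, so stationarity gives $\mathbb P(|F_{-L}|\ge\delta)\ge\delta$. By parity, the intersection of this event with $\mathcal G$ has probability at least $\delta/2-o(1)$.

By (19) and (20),

$$
F_L[\tilde x]-F_{-L}[\tilde x]=-2F_{-L}[x]+o_P(1).
$$

Let $\mathcal K=\{|F_L-F_{-L}|\ge\delta\}$ and

$$
\mathcal B_\alpha=\{x:\ \Theta_\alpha x\in\mathcal K,\ \ \Lambda_\alpha\le(S+\eta/2)g\}.
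$$

By Lemma 3, the union of the sets $\mathcal B_\alpha$ over the multiples $\alpha$ of $1/g$ in $[0,R+1]$ has probability at least $\delta/4$ for large $g$. One of these sets therefore has probability at least $\delta/(Cg)$. Equation (16) on the left and (19) on the right give

$$
\frac\delta{Cg}\,e^{-(S+\eta/2)g}\le\mathbb P(\mathcal K)\le\frac{4g^2}{\delta^2}\,e^{-(S+\eta)g}.
$$

This is impossible for large $g$.

Hence $\langle\operatorname{sgn}x_0\operatorname{sgn}x_\tau\rangle\to0$, and the spectral weight of $(\operatorname{sgn}x)\Psi$ below $1/\tau$ tends to zero. Since $\|(x-\operatorname{sgn}x)\Psi\|\to0$ by Lemma 1, the same holds for $\nu$. This completes the proof of Theorem 1. $\blacksquare$

### C. Absence of localization

Fix $g>0$. Constants in this subsection may depend on it. The trial state of Lemma 1 with unit width gives $\langle x^4\rangle\le C$. We repeat the last argument with $\alpha=0$, with $\operatorname{sgn}x$ replaced by any odd function $\vartheta(x)$ satisfying $|\vartheta|\le1$.

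The cost $\Lambda_0$ is bounded in probability, uniformly in $\ell$ and $k_{\max}$. For the bridge this follows from the bounds above. For the reflection it follows from $\|T^\pm\|\le\int_0^\infty K(t)|x_{\pm t}|dt$.

Suppose that $\langle\vartheta(x_0)\vartheta(x_\tau)\rangle\ge2\delta$ along a sequence with $\tau\to\infty$. Choose $L$, independently of $\tau$, so that both errors in (20) are below $\delta/4$ outside a set of probability $\delta/4$. Choose $C$ so that $\Lambda_0\le C$ outside another such set. Then (16) and (19) give, for large $\tau$,

$$
\frac\delta4e^{-C}\le\mathbb P(\mathcal K)\le\frac{4L}{\delta^2\tau},
$$

which is a contradiction. So $\langle\vartheta(x_0)\vartheta(x_\tau)\rangle\to0$ uniformly in $\ell$ and $k_{\max}$. The fourth-moment bound lets us approximate $x$ uniformly in $L^2$ by bounded odd functions, and Theorem 2 follows. $\blacksquare$

### D. Upper peak

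Let $V(x,q)$ be the total potential in $H$. Two commutators give $(H-E)^2x\Psi=(\partial_xV)\Psi/m$. With $Q=\partial_xV/m-\Omega^2x$, Eq. (4) yields

$$
\int\omega(\omega^2-\Omega^2)^2\,\nu(d\omega)=D(Q)=\frac{\big\langle(U''-g\,\omega u''\cdot z)^2\big\rangle}{2m^3}+\frac{g^2|\omega u'|_+^2}{2m^2}.
$$

For fixed $k_{\max}$, the right side is at most $Cg^{10/3}$ by (5) and Lemma 1.

Since $D(x)=1/2m$, the measure $2m\omega\,\nu(d\omega)$ is a probability measure. Under it, the mean of $(\omega^2/\Omega^2-1)^2$ is $O(g^{-2/3})$, because $\Omega\asymp g$. The measure therefore concentrates at $\omega/\Omega=1$, and dividing by $2m\omega$ proves Theorem 3. $\blacksquare$

The frequency $\Omega$ is that of the bare impurity in its self-induced well, which also governs the zero-point energy found in Ref. [9]. The peak rises as $g$ and its weight falls as $1/g$. These are the directions seen for the upper peak in Ref. [3], although we do not prove that the two are continuously connected.

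### E. Effective mass and the two-level approximation

Reference [3] assigns to a peak at frequency $\omega$ the mass $m_{\rm eff}$ of an isolated particle whose splitting in $U$ equals $\omega$. Simon's theorem [7] states that this splitting $\Delta E$ obeys

$$
\ln\Delta E=-\sqrt{m_{\rm eff}}\int_{-1}^1\sqrt{2U}\,dx\;[1+o(1)]\qquad(m_{\rm eff}\to\infty).
$$

The splitting is bounded away from zero for bounded masses, so the frequencies of Theorem 1 correspond to large $m_{\rm eff}$. Comparing exponents and letting $\eta\to0$ gives, for the self-trapping peak,

$$
\frac{m_{\rm eff}}{\mu g^2}\longrightarrow1 .
$$

The mass read from the tunneling spectrum is thus asymptotically the Landau-Pekar mass of the free polaron. Without cutoff and in infinite volume, it equals $a_{IB}^2n_0/(2M^2c^3)$. The curvature of the free polaron dispersion, studied in Refs. [9,10], is not used in this argument.

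A two-level treatment instead multiplies the bare splitting by the overlap of the two phonon clouds, $\exp(-g^2\sum_ku_k^2\sin^2k)$. By Theorem 1, this underestimates the tunneling frequency by a factor exponentially large in $g^2$, for every fixed barrier height. The kink of Sec. III B shows why. It lasts a time of order $g$, so the cloud can be moved gradually, at a cost $g^2\times g^{-2}\times g$.

## IV. CONCLUSIONS

We have determined the strong-coupling position of the self-trapping peak of a BEC impurity in a double well. Its exponent is linear in the coupling and is given by Eq. (12). The peak carries asymptotically all the spectral weight, and its spectroscopic mass is the Landau-Pekar mass. The impurity remains delocalized at every finite coupling. With a finite cutoff, a second peak of vanishing weight exhausts the sum rule.

These results also provide a benchmark for simulations. The correlation $\langle x_0x_\tau\rangle$ stays near one up to $\tau=e^{(S-\eta)g}$ and has decayed by $\tau=e^{(S+\eta)g}$. Observing its decay therefore requires imaginary times exponentially large in $g$.

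The theorems concern the Fröhlich-Bogoliubov Hamiltonian at zero temperature. They give neither the prefactor and linewidth of the tunneling peak nor the coupling at which the asymptotic regime begins. Those questions remain open, as does the effect of interaction terms beyond the Fröhlich approximation.
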